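# Tail Dependence in Heavy-Tailed Factor Models without Second-Order Conditions: Root-$n$, Minimax and Adaptive Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convergence rates for estimators of tail dependence are ordinarily derived under a second-order condition and are slower than $n^{-1/2}$. We show that in non-negative linear factor models both the condition and the slow rate can be avoided. If the factors are i.i.d. and regularly varying with known index $\alpha$, the spectral measure can be estimated at rate $n^{-1/2}$ in Wasserstein distance, with no threshold. This holds for every factor distribution and every loading matrix, even when the matrix is not identifiable.

We then determine the minimax rate for non-identical factors with separated loading directions and additive noise. If the factor tails agree with each other up to a relative error $x^{-\alpha\rho}$, and the noise tail is lighter by the same factor, the rate is $n^{-\rho/(1+2\rho)}$, however slowly the tails approach a power law. Adapting to $\rho$ costs exactly a factor $\log\log n$ in sample size. On Hall–Welsh classes, the adaptive rate is attained with $\alpha$ unknown as well.

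## 1 Introduction

Multivariate extreme value theory studies how several variables become large together, a question that arises in finance, insurance and the environmental sciences [22]. Under multivariate regular variation, the answer is encoded in the spectral measure, the limiting law of the direction of a large observation. The standard estimators keep the observations above a high threshold. Their bias is controlled by a second-order condition, which prescribes how fast the tail approaches its limit, and the resulting rates are slower than $n^{-1/2}$. For the univariate tail index this is unavoidable [11, 15].

Linear factor models with heavy-tailed factors are a basic model of tail dependence. They are used for decomposition and parametric inference [9, 12], for clustering [1, 10, 19], and in high dimensions [4, 5, 6]. The factors are usually taken to be i.i.d., and the estimators in these works are built from the extreme observations.

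The closest earlier work is that of Zhang, Blanchet, Marzouk, Nguyen and Wang [27], who began the minimax study of these models in Wasserstein distance. Their class consists of perturbations of a product of Pareto laws, indexed by $s<1/2$. They prove a lower bound $n^{-s}$. They show that the Peak-over-Threshold estimator attains it for small $s$ but stalls at $n^{-1/(2+\max\{1,\alpha\})}$. For larger $s$ they reach $n^{-s}$ under three conditions: the loading matrix is square, $s<1/\alpha$, and an estimator of a normalizing constant is supplied. They leave that estimator open, together with adaptation to $s$ and $\alpha$.

This paper identifies what limits the accuracy when the factors are independent and their laws are unknown. The weights of the spectral measure depend on the relative scales of the factors. A threshold method reads these scales from ratios of tail probabilities, which is correct only in the limit. But if the factors share a law, their relative scales are visible at every level. The rate is therefore governed by how fast the factor tails approach *each other*, and their distance from a Pareto tail plays no role.

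Our contributions are as follows.

- **Root-$n$ estimation.** For i.i.d. factors with any regularly varying law, we construct an estimator with error $O_p(n^{-1/2})$ (Theorem 3.2). There may be more factors than coordinates, and columns may be parallel. Arbitrary lighter idiosyncratic noise is allowed if no column lies on a coordinate axis. If $\alpha$ is unknown, the only additional error is that of estimating $\alpha$.
- **Minimax rates.** For non-identical factors and noise, we prove matching upper and lower bounds of order $n^{-s}$, for every $s\in(0,1/2]$ (Theorems 3.5 and 3.7). On these classes the Peak-over-Threshold estimator is not uniformly consistent for any sequence of thresholds (Proposition 3.6).
- **Adaptation.** One estimator attains $(n/\log\log n)^{-s}$ for all $s$ simultaneously, and this rate is optimal (Theorems 3.7 and 3.8). On Hall–Welsh classes it does not need $\alpha$ either. This answers the adaptation question of [27] for independent factors with separated directions, and no normalizing constant is required.

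Several ingredients come from other areas. Separating independent sources through derivatives of a log-transform is standard in independent component analysis [14, 26], as is removing idiosyncratic noise by mixed derivatives [3]. Root-$n$ consistency is known there for square mixing matrices [8], so our first result is least surprising in that case. Our estimating equation is a multiplicative form of the cross-relation used in blind channel identification [25]. Its analysis is related to Linnik's problem on identically distributed linear forms [20], to mean-periodic functions [23], and to the cancellation property of [18]. The passage from moments to Wasserstein distance follows [16, 24]. The adaptive estimator follows Lepski's principle [21], and the $\log\log n$ price is known for the univariate tail index [7]. In max-linear networks, coefficients can be read from atoms of ratios of coordinates [13], a device that is not available for sums. To our knowledge, the two stability estimates on which our results rest, Lemma 3.1 and Proposition 3.4, are new.

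Section 2 sets up the problem, Section 3 states the results, and Section 4 discusses their limits. The longer proofs are in the Appendix.

## 2 Notations, Preliminaries and Problem Setup

### 2.1 Notations

We fix integers $d,m\ge2$ and constants $B\ge2$, $p\geq 1$ and $0<\alpha_-\le\alpha_+$. Estimators may depend on them. All tail indices of factors lie in $[\alpha_-,\alpha_+]$.

We write $\|\cdot\|$ for the $\ell_1$-norm, $\aleph=\{\omega\in\mathbb R_+^d:\|\omega\|=1\}$ for the simplex, $e_i$ for its vertices, and $\mathbf 1=(1,\dots,1)$. For $\kappa\in\mathbb N_0^d$, the symbols $|\kappa|$, $\kappa!$, $x^\kappa$ and $\partial^\kappa$ have their usual multi-index meaning. The data are $n$ i.i.d. copies of $X\sim P$, with empirical law $\mathbb P_n$. The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

The loss is $\mathbb W_p^p$, where $\mathbb W_p$ is the Wasserstein distance on $(\aleph,\|\cdot\|)$. Since $\mathbb W_p^p\le2^{p-1}\mathbb W_1$, upper bounds need only be proved for $p=1$.

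### 2.2 Preliminary: Regular Variation

A tail function $\bar F=1-F$ belongs to $\mathrm{RV}_{-\alpha}$ if $\bar F(tx)/\bar F(t)\to x^{-\alpha}$ as $t\to\infty$, for every $x>0$. We use two standard consequences [2, Theorems 1.5.2 and 1.5.6]. The convergence is locally uniform in $x$. Moreover, Potter's bound holds: for each $\delta>0$,
$$\bar F(tx)/\bar F(t)\le C\max\{x^{-\alpha-\delta},x^{-\alpha+\delta}\}\qquad\text{for all large }t\text{ and all }x>0.$$

### 2.3 Model Description and Statistic of Interest

The observation is
$$X=AZ+\xi=\sum_{j=1}^k a_jZ_j+\xi,\qquad a_j=b_j\omega_j,\quad b_j>0,\quad \omega_j\in\aleph. \tag{1}$$
The factors $Z_1,\dots,Z_k\ge0$ and the noise $\xi\in\mathbb R_+^d$ are independent. The number of factors $k\le m$ is unknown and may exceed $d$. For some $\bar F\in \mathrm{RV}_{-\alpha}$, we have $\Pr(Z_j>x)\sim\bar F(x)$ and $\Pr(\|\xi\|>x)=o(\bar F(x))$.

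Let $\mu_P^\tau$ be the law of $X/\|X\|$ given $\|X\|>\tau$. Two summands in (1) are both of order $\tau$ with probability $O(\bar F(\tau)^2)$. Hence, as in [5, 27], $\mu_P^\tau$ converges weakly as $\tau\to\infty$ to the spectral measure
$$K_P=K_{A,\alpha}=\sum_{j=1}^k\frac{b_j^\alpha}{\sum_i b_i^\alpha}\,\delta_{\omega_j}. \tag{2}$$
This is our target. It is determined by $P$, although $A$ need not be. For example, if the factors are positive $\alpha$-stable, two columns equal to $e_1$ can be replaced by the single column $2^{1/\alpha}e_1$.

### 2.4 Minimax Estimation Risk over Tail-Equivalent Models

**Definition 2.1 (Model classes).** For $\rho\in(0,\infty)$, the class $M(\alpha,\rho)$ consists of the laws of (1) for which:

1. $B^{-1}\le b_j\le B$ for all $j$, and $\|\omega_i-\omega_j\|\ge B^{-1}$ for $i\ne j$;
2. there is a reference law $F$ on $[0,\infty)$ with $\bar F\in\mathrm{RV}_{-\alpha}$ and $B^{-1}\le x^\alpha\bar F(x)\le B$ for $x\ge1$;
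3. $|\Pr(Z_j>x)-\bar F(x)|+\Pr(\|\xi\|>x)\le Bx^{-\alpha(1+\rho)}$ for all $j$ and $x\ge1$.

In $M(\alpha,\infty)$, condition 3 is replaced by $Z_j\sim F$ for all $j$ and $\xi=0$. For finite $\rho$, the *Hall–Welsh class* $M_0(\alpha,\rho)\subset M(\alpha,\rho)$ is obtained by requiring $\bar F(x)=\min\{1,x^{-\alpha}\}$. We put
$$s=s(\rho)=\frac{\rho}{1+2\rho},\qquad s(\infty)=\frac12.$$

The classes decrease as $\rho$ grows. The reference law in $M(\alpha,\rho)$ is unknown. It need not have a density, and $x^\alpha\bar F(x)$ may converge arbitrarily slowly or not at all. The exponent $s$ matches that of [27], where a relative perturbation of order $x^{-\alpha s/(1-2s)}$ is allowed up to level $x$.

## 3 Main Results

### 3.1 A Root-$n$ Estimator for Identically Distributed Factors

In this section the $Z_j$ are i.i.d. with law $F$, and we assume only that $\bar F\in\mathrm{RV}_{-\alpha}$. We treat two settings, each with an associated quadratic form $\eta$.

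- **(a) No noise.** Here $\xi=0$ and $\eta(t)=(t_1+\dots+t_d)^2$.
- **(b) Idiosyncratic noise.** The coordinates of $\xi$ are independent with unknown laws, and $\eta(t)=\sum_{i\ne i'}t_it_{i'}$.

Let $\mathcal A$ be the set of non-negative matrices with between $1$ and $m$ columns such that $B^{-1}\le b_j\le B$ and $\eta(\omega_j)\ge B^{-1}$. The last condition is void in (a), and in (b) it keeps the columns off the coordinate axes. No separation or rank condition is imposed.

Put $r=4m+\lceil\alpha_+\rceil$ and $\Psi(t)=\log \mathbb Ee^{-\langle t,X\rangle}$. For $|\kappa|=r$ and $u>0$, define
$$G_\kappa(u)=(-u)^{r+2}\,[\eta(\partial)\partial^\kappa\Psi](u\mathbf 1),\qquad G_*(u)=\sum_{|\kappa|=r}\frac{r!}{\kappa!}G_\kappa(u).$$
These are linear combinations of cumulants of $X$ under an exponential tilt, so they exist without moment assumptions.

Let $\psi(u)=\log\mathbb Ee^{-uZ_1}$ and $g(u)=(-u)^{r+2}\psi^{(r+2)}(u)$. By independence, $\Psi(t)$ is $\sum_j\psi(\langle t,a_j\rangle)$ plus a noise term that $\eta(\partial)$ annihilates. Therefore
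$$G_\kappa(u)=\sum_j\eta(\omega_j)\,\omega_j^\kappa\, g(b_ju),\qquad G_*(u)=\sum_j\eta(\omega_j)\,g(b_ju).$$

For a candidate $\tilde A\in\mathcal A$ with columns $\tilde b_i\tilde\omega_i$, and with $I=[(2B^2)^{-1},2B^2]$, set
$$D(\tilde A)=\max_{|\kappa|=r}\ \sup_{u\in I}\Big|\sum_i\eta(\tilde\omega_i)\big\{G_\kappa(\tilde b_iu)-\tilde\omega_i^\kappa\, G_*(\tilde b_iu)\big\}\Big|.$$
This criterion depends on the model only through the law of $X$. The sum inside it equals
$$\sum_{i,j}\eta(\tilde\omega_i)\,\eta(\omega_j)\,(\omega_j^\kappa-\tilde\omega_i^\kappa)\,g(\tilde b_ib_ju). \tag{3}$$
By antisymmetry, $D(A)=0$ whatever $F$ is.

**The estimator.**

1. Compute $\hat D$ by replacing $P$ with $\mathbb P_n$ in $D$.
2. Let $\mathcal A_h\subset\mathcal A$ be the compact set of matrices with at most $h$ distinct column directions. Let $\hat h$ be the smallest $h$ with $\min_{\mathcal A_h}\hat D\le n^{-1/4}$, and put $\hat h=m$ if there is none.
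3. Let $\hat A$ be a measurable minimizer of $\hat D$ over $\mathcal A_{\hat h}$.

The matrix $\hat A$ need not converge to $A$. What we need is to replace $g(u)$ by $u^\alpha$ in (3), since this produces the moments of the spectral measures. Letting $u\downarrow0$ would do so, but it would lose the rate. The next lemma shows that the replacement costs only a constant.

**Lemma 3.1 (Stable extraction of the tail).** *Let $g$ be real analytic on $(0,\infty)$ and positive near $0$, with $g(bu)/g(u)\to b^\alpha$ as $u\downarrow0$ for every $b>0$. For all $N,\Lambda\ge1$ there is a constant $C$ such that*
$$\Big|\sum_{i=1}^Nc_ib_i^\alpha\Big|\le C\sup_{(2\Lambda)^{-1}\le u\le2\Lambda}\Big|\sum_{i=1}^Nc_i\,g(b_iu)\Big|$$
*for all $c\in\mathbb R^N$ and $b\in[\Lambda^{-1},\Lambda]^N$.*

**Theorem 3.2 (Parametric rate).** *In either setting, for every $A\in\mathcal A$ and every $F$ with $\bar F\in\mathrm{RV}_{-\alpha}$,*
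$$\mathbb W_p^p(K_{\hat A,\alpha},K_{A,\alpha})=O_p(n^{-1/2}).$$
*For any estimator $\hat\alpha$,*
$$\mathbb W_p^p(K_{\hat A,\hat\alpha},K_{A,\alpha})\le O_p(n^{-1/2})+C|\hat\alpha-\alpha|.$$

The last term cannot be avoided. For $A=\mathrm{diag}(1,2)$ and $\xi=0$, the data are equivalent to $2n$ draws from $F$, and $K_P(\{e_1\})=1/(1+2^\alpha)$ determines $\alpha$. Thus, up to a root-$n$ error, estimating tail dependence reduces to estimating one scalar.

### 3.2 Minimax Upper Bound

When the factors differ, the bulk no longer reveals their relative scales, and we must compare them at a high level $\tau$. For a law $P$ on $\mathbb R_+^d$, define
$$\pi_\kappa(P)=\int\frac{(x/\tau)^\kappa}{\kappa!}e^{-\|x\|/\tau}P(dx),\qquad H_\tau(P,\tilde P)=\sup_{\kappa\in\mathbb N_0^d}\frac{\big|\sqrt{\pi_\kappa(P)}-\sqrt{\pi_\kappa(\tilde P)}\big|}{\sqrt{1+|\kappa|}}.$$
The $\pi_\kappa$ are the probabilities of a vector of Poisson counts with random means $X/\tau$. Unlike exceedance indicators, they retain the product structure of the Laplace transform. Since $0\le\pi_\kappa\le1$, the set of all laws is totally bounded under $H_\tau$.

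**Proposition 3.3 (Stochastic error).** *For all $P$, $\tau$, $n$ and $y\ge1$,*
$$\Pr\big(H_\tau(\mathbb P_n,P)>\sqrt{y/n}\big)\le Ce^{-y}.$$

**Proposition 3.4 (Stability).** *Fix $\rho\in(0,\infty]$. There are constants $\tau_0>1$, $\varepsilon_0$ and $C$ with the following property. Let $P\in M(\alpha,\rho)$, $\tilde P\in M(\tilde\alpha,\rho)$, $\tau\ge\tau_0$ and $q=\tau^{-\alpha}$. Let $q^\rho\le\varepsilon\le\varepsilon_0$, where $q^\infty=0$. If $H_\tau(P,\tilde P)\le\varepsilon\sqrt q$, then*
$$\mathbb W_1(K_P,K_{\tilde P})\le C(\varepsilon+|\alpha-\tilde\alpha|).$$
*If in addition $P\in M_0(\alpha,\rho)$ and $\tilde P\in M_0(\tilde\alpha,\rho)$, then $|\alpha-\tilde\alpha|\le C\varepsilon$.*

The only bias here is $q^\rho$. There is no term for the distance of $F$ from a Pareto law. There is also no term $\tau^{-\min\{1,\alpha\}}$ for the interaction between factors, which is what limits the threshold estimator in [27].

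Take $\tau=\max\{\tau_0,n^{1/(\alpha(1+2\rho))}\}$, so that $\tau=\tau_0$ when $\rho=\infty$. From a fixed countable $H_\tau$-dense subset of $M(\alpha,\rho)$, choose $\hat P$ minimizing $H_\tau(\mathbb P_n,\cdot)$ to within $n^{-1/2}$.

**Theorem 3.5 (Convergence rates).** *For every $\rho\in(0,\infty]$ there is a constant $C$ such that, for all $n$ and $y\ge1$,*
$$\sup_{P\in M(\alpha,\rho)}\Pr\big(\mathbb W_p^p(K_{\hat P},K_P)>C\sqrt y\,n^{-s}\big)\le Ce^{-y}.$$

*Proof.* Outside an event of probability $Ce^{-y}$, we have $H_\tau(\hat P,P)\le3\sqrt{y/n}$. Put $\varepsilon=3\sqrt{y/(nq)}$. By the choice of $\tau$, $q^\rho\le\varepsilon\le C\sqrt y\,n^{-s}$. If $\varepsilon\le\varepsilon_0$, apply Proposition 3.4. Otherwise the bound follows from $\mathbb W_1\le2$. ∎

For comparison, let $\mathbb P_n^\tau$ be the Peak-over-Threshold estimator. It is the empirical law of the directions of the $n_\tau$ observations with norm above $\tau$.

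**Proposition 3.6 (Failure of thresholding).** *There is $c>0$ such that for every $\tau>0$, some $P\in M(\alpha,\infty)$ satisfies*
$$\mathbb E[\mathbb W_1(\mathbb P_n^\tau,K_P)\mid n_\tau]\ge c\qquad\text{whenever }n_\tau\ge1.$$

### 3.3 Minimax Lower Bound

Write $L_n=\log\log n$. The infima below are over all estimators.

**Theorem 3.7 (Lower bounds).** *Fix $\alpha$.*

*(i) For $\rho\in(0,\infty]$ and all large $n$,*
$$\inf_{\hat K}\ \sup_{P\in M(\alpha,\rho)}\Pr\big(\mathbb W_p^p(\hat K,K_P)\ge \tfrac1{24}n^{-s}\big)\ge\tfrac13.$$
*For finite $\rho$, the supremum may be restricted to $M_0(\alpha,\rho)$.*

*(ii) For $0<\rho_-<\rho_+<\infty$ and all large $n$,*
$$\inf_{\hat K}\ \sup_{\rho\in[\rho_-,\rho_+]}\ \sup_{P\in M_0(\alpha,\rho)}\Pr\big(\mathbb W_p^p(\hat K,K_P)\ge\tfrac1{12}(L_n/n)^{s(\rho)}\big)\ge\tfrac13.$$

Hence the minimax rate is $n^{-s}$ on both $M(\alpha,\rho)$ and $M_0(\alpha,\rho)$. When $\alpha$ is known, knowing the reference law does not improve the rate.

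**Remark (Separation cannot simply be dropped).** Let $\alpha<1$, $m\ge3$, and let $B$ be large. Put $\beta=\alpha+1/\log n$. Let $F$ agree with the positive $\beta$-stable law up to $n^{2/\alpha}$, and continue its tail proportionally to $x^{-\alpha}$. Then $F$ satisfies condition 2 of Definition 2.1 and is within $O(n^{-2})$ of the stable law in total variation.

The loadings $(e_1,e_1,e_2)$ and $(2^{1/\beta}e_1,e_2)$ therefore give samples at total variation distance $O(1/n)$. Their spectral measures differ by order $1/\log n$. So the rate in Theorem 3.2 is not uniform over all $A$ and $F$.

### 3.4 An Adaptive Estimator

We consider two families of nested classes:

- **(A) Known $\alpha$:** $\mathcal M_\rho=M(\alpha,\rho)$, for $\rho\in(0,\infty]$.
- **(B) Unknown $\alpha$:** $\mathcal M_\rho=\bigcup_{\alpha\in[\alpha_-,\alpha_+]}M_0(\alpha,\rho)$, for $\rho\in(0,\infty)$.

Let $H=\max\{H_\tau:\tau=2^i,\ 0\le i\le\log^2n\}$. Round $\mathbb P_n$ to a nearest point $P^\circ$ of a fixed finite $n^{-1/2}$-net for $H$. Let $\mathcal K_\rho$ be the $\mathbb W_1$-closure of
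$$\big\{K_{\tilde P}:\ \tilde P\in\mathcal M_\rho,\ H(P^\circ,\tilde P)\le2\sqrt{3L_n/n}\big\}.$$
These sets are compact and nested, so the non-empty ones have a common point. Let $\hat K$ be such a point, chosen arbitrarily if all the sets are empty. It is a function of $P^\circ$, which takes finitely many values, so it is measurable.

**Theorem 3.8 (Adaptation).** *In both (A) and (B), for every $\rho$ there is a constant $C$ such that*
$$\sup_{P\in\mathcal M_\rho}\Pr\big(\mathbb W_p^p(\hat K,K_P)>C(L_n/n)^{s(\rho)}\big)\longrightarrow0.$$

*Proof.* By Proposition 3.3 and a union bound, $H(\mathbb P_n,P)\le\sqrt{3L_n/n}$ with probability $1-O(1/\log n)$. On this event $K_P\in\mathcal K_\rho$, and hence $\hat K\in\mathcal K_\rho$. Every $\tilde P$ in the definition of $\mathcal K_\rho$ then satisfies $H(P,\tilde P)\le4\sqrt{3L_n/n}$.

Let $\alpha$ be the index of $P$. Take the smallest dyadic $\tau\ge\tau_0$ with $q=\tau^{-\alpha}\le(L_n/n)^{1/(1+2\rho)}$. For large $n$ it is one of the scales in $H$. Then $\varepsilon=4\sqrt{3L_n/(nq)}$ satisfies $q^\rho\le\varepsilon\le C(L_n/n)^s$, and Proposition 3.4 gives the claim. ∎

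By Theorem 3.7(ii), this rate cannot be improved simultaneously over any interval of values of $\rho$.

## 4 Discussions and Open Questions

With independent factors and a known tail index, the accuracy with which tail dependence can be estimated is set by the differences between the factor tails and by the noise. When the factors share a law, the whole sample is informative and the rate is parametric. A second-order condition on that law is needed only to estimate $\alpha$.

The results have limits. Our classes do not contain that of [27], which allows dependent factors and unseparated columns, and we do not determine the minimax rate there. Our constants come partly from compactness arguments and are not explicit in $m$ or $d$. The estimator of Section 3.1 solves finite-dimensional but non-convex problems, and those of Sections 3.2 and 3.4 search over infinite-dimensional classes. We make no claim of computational efficiency or of small-sample performance. Natural next questions concern a growing number of factors, signed factors, and observations subject to unknown marginal transformations.

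## A Appendix

Throughout, $\theta=\min\{1,\alpha_-\}$ and $r_0=\lceil\alpha_+\rceil+1$.

### A.1 Auxiliary Results

**Lemma A.1.** *Let $Y\ge0$ and let $r\ge r_0$ be an integer. Put*
$$\phi(u)=\mathbb Ee^{-uY},\qquad \mu_i(u)=\mathbb E[(uY)^ie^{-uY}],\qquad g(u)=(-u)^r(\log\phi)^{(r)}(u).$$

*(i) If the tail of $Y$ is in $\mathrm{RV}_{-\alpha}$, then $g(u)\sim\alpha\Gamma(r-\alpha)\Pr(Y>1/u)$ as $u\downarrow0$.*

*(ii) If $\Pr(Y>x)\asymp x^{-\alpha}$ for $x\ge x_0$, then $\mu_r(u)\asymp g(u)\asymp u^\alpha$ for $u\le u_0$. The constants and $u_0$ depend only on $r,\alpha_\pm,x_0$ and the constants in the hypothesis.*

*Proof.* By Faà di Bruno's formula, $g-\mu_r/\phi$ is a linear combination of products $\prod_l(\mu_{i_l}/\phi)$ with at least two factors, where $i_l\ge1$ and $\sum_li_l=r$. For every $\delta>0$ and $u\le1$,
$$\mu_i(u)\le C\,\mathbb E\min\{1,uY\}^i\le C_\delta u^{\min\{i,\alpha\}-\delta}.$$
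Since $\sum_l\min\{i_l,\alpha\}\ge\alpha+\theta$, these products are $O(u^{\alpha+\theta/2})$. It remains to study $\mu_r$.

For (i), write $\mu_r(u)=\int_0^\infty(x^re^{-x})'\Pr(Y>x/u)\,dx$, and use Potter's bound and dominated convergence.

For (ii), $\mu_r(u)\le C\,\mathbb E\min\{1,uY\}^r\le Cu^\alpha$, because $r\ge\alpha+1$. Also $\mu_r(u)\ge c\Pr(1<uY\le C_1)\ge cu^\alpha$ for a sufficiently large constant $C_1$. ∎

**Lemma A.2.** *Let $\nu=\sum_{j\le k}w_j\delta_{\omega_j}$ and $\tilde\nu=\sum_{j\le\tilde k}\tilde w_j\delta_{\tilde\omega_j}$ be non-negative measures on $\aleph$ with $k,\tilde k\le m$. Suppose that $c_0\le w_j\le1/c_0$, and that $\|\omega_i-\omega_j\|\ge c_0$ for $i\ne j$. For $r\ge4m$, put*
$$\Delta=\max_{|\kappa|=r}\Big|\int\omega^\kappa\, d(\nu-\tilde\nu)\Big|.$$
*There are $\Delta_0$ and $C$, depending only on $c_0,m,d,r$, such that $\Delta\le\Delta_0$ implies $\tilde k\ge k$. If moreover $\tilde k=k$, then after relabelling, $\|\omega_j-\tilde\omega_j\|+|w_j-\tilde w_j|\le C\Delta$ for all $j$.*

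*Proof.* On $\aleph$, a polynomial $f$ of degree at most $r$ can be made homogeneous of degree $r$. So $|\int f\,d(\nu-\tilde\nu)|\le C\Delta$ whenever $f$ has bounded coefficients.

Taking $f=\prod_i\|\omega-\tilde\omega_i\|_2^2$ shows that each $\omega_j$ is within $C\Delta^{1/(2m)}$ of some $\tilde\omega_i$. Hence $\tilde k\ge k$ for small $\Delta$. If $\tilde k=k$, label the atoms so that $\tilde\omega_j$ is the one near $\omega_j$. The polynomial
$$f_j=\prod_{i\ne j}\|\omega-\omega_i\|_2^2\,\|\omega-\tilde\omega_i\|_2^2$$
is bounded below at $\omega_j$ and $\tilde\omega_j$, and it vanishes at all other atoms. Testing against the coordinates of $(\omega-\tilde\omega_j)f_j$ gives $\|\omega_j-\tilde\omega_j\|\le C\Delta$. Testing against $f_j$ then gives $|w_j-\tilde w_j|\le C\Delta$. ∎

### A.2 Proofs of Results in Section 3.1

**Proof of Lemma 3.1.** Put $f(x)=g(e^x)$, $y_i=\log b_i$, $y_*=\log\Lambda$ and $y_0=\frac12\log2$. For a compactly supported distribution $T$, write
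$$(T\star f)(x)=T[f(x+\cdot)],\qquad \hat T(z)=T[e^{z\,\cdot}].$$
For $T=\sum_ic_i\delta_{y_i}$, we must bound $|\hat T(\alpha)|$ by $C\sup_{|x|\le y_*+2y_0}|T\star f|$.

For $\gamma\in\mathbb R^N$ and $y\in[-y_*,y_*]^N$, let $T_{\gamma,y}\varphi=\sum_i\gamma_i\,\varphi[y_1,\dots,y_i]$. The brackets denote divided differences, with repeated nodes allowed. By Newton's interpolation formula, every $T$ above has this form. Testing on monomials shows that $T_{\gamma,y}\ne0$ for $\gamma\ne0$.

**Case 1: no $T_{\gamma,y}$ with $\gamma\ne0$ satisfies $T_{\gamma,y}\star f\equiv0$.** By analyticity, $\sup_{|x|\le y_0}|T_{\gamma,y}\star f|>0$ for $\gamma\ne0$. This quantity is continuous in $(\gamma,y)$ and homogeneous in $\gamma$. By compactness it is at least $c\|\gamma\|$. Since $|\hat T_{\gamma,y}(\alpha)|\le C\|\gamma\|$, the claim follows.

**Case 2: some non-zero $T_{\gamma,y}$ annihilates $f$.** Convolve it with a smooth bump supported in $[-y_0,y_0]$. This gives a smooth function $S_0$, supported in $[-y_*-y_0,y_*+y_0]$, with $S_0\star f\equiv0$. Its transform $\hat S_0$ is entire and not identically zero. Let $l\ge0$ be its order of vanishing at $\alpha$.

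If $\hat S_i(\alpha)=0$, then
$$S_{i+1}(y)=e^{-\alpha y}\int_{-\infty}^ye^{\alpha v}S_i(v)\,dv$$
is smooth and supported in the same interval, and $S_i=S_{i+1}'+\alpha S_{i+1}$. Consequently,
$$\hat S_i(z)=(\alpha-z)\hat S_{i+1}(z),\qquad S_i\star f=(\alpha-\partial_x)(S_{i+1}\star f).$$
After $l$ steps we have $\hat S_l(\alpha)\ne0$ and $(\alpha-\partial_x)^l(S_l\star f)=0$. Thus $(S_l\star f)(x)=e^{\alpha x}\Pi(x)$ for some polynomial $\Pi$. By locally uniform convergence, $(S_l\star f)(x)/f(x)\to\hat S_l(\alpha)\ne0$ as $x\to-\infty$. Hence $\Pi\ne0$.

Now let $T=\sum_ic_i\delta_{y_i}$ be arbitrary. Convolutions commute, so
$$e^{-\alpha x}\big(S_l\star(T\star f)\big)(x)=\sum_ic_ib_i^\alpha\,\Pi(x+y_i).$$
On the right, the coefficient of $x^{\deg\Pi}$ is $\hat T(\alpha)$ times the leading coefficient of $\Pi$. It is bounded by a constant times the supremum of the left side over $|x|\le y_0$. That supremum is at most $C\sup_{|x|\le y_*+2y_0}|T\star f|$. ∎

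**Proof of Theorem 3.2.** Constants may depend on $A$, $F$ and the law of $\xi$.

**Step 1: The empirical criterion.** Each $G_\kappa(u)$ is a polynomial in $u$, in $1/\mathbb Ee^{-u\|X\|}$, and in the quantities $\mathbb E[X^{\kappa'}e^{-u\|X\|}]$ with $|\kappa'|\le r+2$. For $u$ in a compact interval $[u_1,u_2]\subset(0,\infty)$, these integrands and their $u$-derivatives are bounded. Apply the inequality $\sup|\varphi|\le|\varphi(u_1)|+\int_{u_1}^{u_2}|\varphi'|$ to their empirical errors. It shows that these errors are uniformly $O_p(n^{-1/2})$. Hence
$$R_n:=\sup_{\mathcal A}|\hat D-D|=O_p(n^{-1/2}).$$

**Step 2: The criterion controls moments.** Let $\nu_A$ be the probability measure proportional to $\sum_j\eta(\omega_j)b_j^\alpha\delta_{\omega_j}$. Its normalizing constant is bounded below on $\mathcal A$. By Lemma A.1(i), the function $g$ satisfies the hypotheses of Lemma 3.1. Applying that lemma to (3), with $N=m^2$ and $\Lambda=B^2$, gives
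$$\max_{|\kappa|=r}\Big|\int\omega^\kappa\,d(\nu_A-\nu_{\tilde A})\Big|\le C\,D(\tilde A)\qquad\text{for all }\tilde A\in\mathcal A. \tag{4}$$

**Step 3: Conclusion.** Let $h_0$ be the number of distinct directions of $A$. With probability tending to one, $R_n\le n^{-1/4}$. Then $\hat D(A)\le n^{-1/4}$, so $\hat h\le h_0$. It follows that $D(\hat A)\le2n^{-1/4}$. By (4) and Lemma A.2, $\hat A$ has at least $h_0$ directions when $n$ is large. So it has exactly $h_0$, and $\hat h=h_0$.

Therefore $D(\hat A)\le\hat D(A)+R_n\le2R_n$. By (4) and Lemma A.2, the atoms and masses of $\nu_{\hat A}$ are within $CR_n$ of those of $\nu_A$. Since $K_{A,\alpha}\propto\nu_A/\eta$ and $\eta\ge B^{-1}$ at the atoms, the same holds for the spectral measures. This proves the first claim. The second follows because the weights in (2) are Lipschitz in $\alpha$, uniformly over $\mathcal A$. ∎

### A.3 Proofs of Results in Section 3.2

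**Proof of Proposition 3.3.** Consider the mean $\bar Y$ of $n$ i.i.d. $[0,1]$-valued variables with expectation $\mu$. Hoeffding's inequality [17, Theorem 1] bounds the probability of a one-sided deviation to level $a$ by $e^{-n\,\mathrm{kl}(a,\mu)}$, where $\mathrm{kl}$ is the Bernoulli Kullback–Leibler divergence. Since $\mathrm{kl}(a,\mu)\ge(\sqrt a-\sqrt\mu)^2$,
$$\Pr\big(|\sqrt{\bar Y}-\sqrt\mu|>\sqrt{z/n}\big)\le2e^{-z}.$$
Apply this to each $\pi_\kappa$ with $z=y(1+|\kappa|)$. The probabilities sum to at most $2e^{-y}(1-e^{-y})^{-d}$. ∎

Two lemmas precede the proof of Proposition 3.4. We call a polynomial *small* if its degree is bounded by a constant and its coefficients are $O(\tau^{-\theta/2})$.

**Lemma A.3.** *Let $N$ be an integer, $\alpha_-\le\gamma\le N$ and $\tau\ge1$. In both statements, $\Pi$ is a small polynomial of degree at most $N$ with $\Pi(0)=0$.*

*(i) If $Y\in\mathbb R_+^d$ and $\Pr(\|Y\|>x)\le Cx^{-\gamma}$ for $x\ge1$, then for complex $t$ with all $\operatorname{Re}t_i\ge0$,*
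$$\mathbb Ee^{-\langle t,Y\rangle/\tau}=1+\Pi(t)+O\big((1+\|t\|)^{N+1}\tau^{-\gamma}\big).$$

*(ii) Let two laws on $[0,\infty)$ have tail functions that differ by at most $Cx^{-\gamma}$ for $x\ge1$. Then their Laplace transforms at $v/\tau$ differ by $\Pi(v)+O(\tau^{-\gamma})$, uniformly for bounded $v\ge0$.*

*Proof.* (i) The event $\|Y\|>\tau$ contributes $O(\tau^{-\gamma})$ to $\mathbb E[e^{-\langle t,Y\rangle/\tau}-1]$. On its complement, expand the exponential to order $N$ and use
$$\mathbb E[(\|Y\|/\tau)^{N+1};\|Y\|\le\tau]\le C\tau^{-\gamma}.$$
The coefficients are $O(\mathbb E\min\{1,\|Y\|/\tau\})=O(\tau^{-\theta/2})$.

(ii) The difference equals $-(v/\tau)\int_0^\infty e^{-vx/\tau}(\bar F_1-\bar F_2)(x)\,dx$. The range $x>\tau$ contributes $O(\tau^{-\gamma})$. On $x\le\tau$, expand the exponential to order $N-1$. The remainder is at most $C\tau^{-N-1}\int_0^\tau x^N\min\{1,x^{-\gamma}\}\,dx=O(\tau^{-\gamma})$. The coefficients are at most $C\tau^{-1}\int_0^\tau\min\{1,x^{-\gamma}\}\,dx=O(\tau^{-\theta/2})$. ∎

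The next lemma says that a change of scale cannot be imitated by polynomial corrections.

**Lemma A.4.** *Fix $N$, $C_0$ and a non-degenerate compact interval $J\subset(0,\infty)$. Let $\sigma$ be holomorphic on $\operatorname{Re}v>0$ and real on $(0,\infty)$, with $|\sigma(v)|\le C_0(1+|v|)^{r_0}$. Suppose that for some $\alpha\in[\alpha_-,\alpha_+]$,*
$$C_0^{-1}v^\alpha\le(-v)^i\sigma^{(i)}(v)\le C_0v^\alpha\qquad(0<v\le1,\ \ r_0\le i\le r_0+N).$$
*Then for all $\lambda,\lambda_1\in[B^{-2},B^2]$ and all real polynomials $Q,\Pi$ of degree at most $N$ with $Q(0)=0$,*
$$|\lambda-\lambda_1|+|\Pi(0)|\le C\sup_{v\in J}\big|\sigma(\lambda v)-\sigma(\lambda_1v)+Q(v)\sigma(\lambda_1v)+\Pi(v)\big|,$$
*where $C$ does not depend on $\sigma$ or $\alpha$.*

*Proof.* Write $\sigma(\lambda v)-\sigma(\lambda_1v)=(\lambda-\lambda_1)\sigma_*(v)$, where
$$\sigma_*(v)=\int_0^1v\,\sigma'\big((\lambda_1+y(\lambda-\lambda_1))v\big)\,dy.$$
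By Montel's theorem, the admissible tuples $(\sigma,\alpha,\lambda,\lambda_1)$ form a compact set. It therefore suffices to prove, for each tuple, that the functions
$$\sigma_*(v),\qquad v^i\sigma(\lambda_1v)\ \ (1\le i\le N),\qquad v^i\ \ (0\le i\le N)$$
are linearly independent on $J$.

Suppose that $c_*\sigma_*+Q\,\sigma(\lambda_1\cdot)+\Pi=0$ on $J$, with $Q(0)=0$. By analyticity this holds on $(0,\infty)$. Let $i=r_0+N$ and $\chi(v)=(-v)^i\sigma^{(i)}(v)$, so that $\chi(v)\asymp v^\alpha$ near $0$. Apply the operator $(-v)^i\partial_v^i$, which commutes with dilations and annihilates $\Pi$. Since $Q(0)=0$, Leibniz's rule shows that the middle term becomes $O(v^{\alpha+1})$ as $v\downarrow0$.

If $c_*\ne0$, we obtain $\chi(\lambda v)-\chi(\lambda_1v)=O(v^{\alpha+1})$ when $\lambda\ne\lambda_1$, and $\chi'(v)=O(v^\alpha)$ when $\lambda=\lambda_1$. Sum along a geometric sequence in the first case and integrate in the second. Since $\chi(0+)=0$, both give $\chi(v)=O(v^{\alpha+1})$, a contradiction. So $c_*=0$.

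If $Q\ne0$, then $\sigma$ is rational. Near $0$, the function $\chi$ is then either unbounded or $O(v^i)$. Both contradict $\chi\asymp v^\alpha$ with $0<\alpha<i$. So $Q=0$, and hence $\Pi=0$. ∎

**Proof of Proposition 3.4.** Fix representations of $P$ and $\tilde P$ as in Definition 2.1. Tildes mark the objects belonging to $\tilde P$; in particular, $\tilde q=\tau^{-\tilde\alpha}$. Let $\phi_j$ and $\phi$ be the Laplace transforms of $Z_j$ and $F$, and put $\psi_j=\log\phi_j$.

All polynomials below have degrees bounded in terms of the fixed constants and $\rho$. We choose these degree bounds first, then a small constant $w_0\le(2B^2)^{-1}$, and finally $\tau_0$ large and $\varepsilon_0$ small.

We repeatedly use the following consequence of truncating power series. If $\Pi$ is small and $\gamma$ is fixed, then on bounded sets each of $e^\Pi-1$, $\log(1+\Pi)$ and $(1+\Pi)^{-1}-1$ equals a small polynomial plus $O(\tau^{-\gamma})$.

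**Step 1: Comparison of the log-Laplace transforms.** We have $\Pr(\|X\|>x)\asymp x^{-\alpha}$ for large $x$. Also
$$\sum_{|\kappa|=i}\pi_\kappa=\frac1{i!}\,\mathbb E\big[(\|X\|/\tau)^ie^{-\|X\|/\tau}\big].$$
Therefore $\pi_\kappa\le\mathbb E\min\{1,\|X\|/\tau\}^{r_0}\le Cq$ for $|\kappa|\ge r_0$. By Lemma A.1(ii), $\sum_{|\kappa|=r_0}\pi_\kappa\asymp q$. The same statements hold with tildes. Since $H_\tau(P,\tilde P)\le\varepsilon_0\sqrt q$, it follows that
$$\tilde q\asymp q,\qquad\text{and hence}\qquad|\alpha-\tilde\alpha|\le C/\log\tau. \tag{5}$$

On the complex polydisc $U=\{t:\max_i|t_i-1|\le1-w_0/2\}$, we have
$$\ell(t):=\mathbb Ee^{-\langle t,X\rangle/\tau}=\sum_\kappa\pi_\kappa(\mathbf 1-t)^\kappa.$$
By hypothesis,
$$|\pi_\kappa-\tilde\pi_\kappa|\le\sqrt{1+|\kappa|}\;\varepsilon\sqrt q\,\big(\sqrt{\pi_\kappa}+\sqrt{\tilde\pi_\kappa}\big).$$
Splitting the series at $|\kappa|=r_0$ gives $\tilde\ell-\ell=\Pi+O(\varepsilon q)$ on $U$, where $\Pi$ is a polynomial of size $O(\varepsilon\sqrt q)$. By Lemma A.3(i) and truncation, $1/\ell$ is a bounded polynomial plus $O(q)$. Hence
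$$\log\tilde\ell-\log\ell=\frac{\tilde\ell-\ell}{\ell}+O(\varepsilon^2q)=\text{polynomial}+O(\varepsilon q).$$
All transforms involved are close to $1$ on $U$, so we use principal logarithms.

If $\rho<\infty$, apply Lemma A.3(i) to the noise with $\gamma=\alpha(1+\rho)$. Its log-Laplace transform at $t/\tau$ is then a polynomial plus $O(q^{1+\rho})$, and $q^{1+\rho}\le\varepsilon q$. By (5), the same holds for $\tilde\xi$. If $\rho=\infty$, there is no noise. In either case,
$$\sum_j\psi_j(\langle t,a_j\rangle/\tau)-\sum_j\tilde\psi_j(\langle t,\tilde a_j\rangle/\tau)=\text{polynomial}+O(\varepsilon q)\quad\text{on }U. \tag{6}$$

**Step 2: Separation of the factors.** Fix an integer $r\ge\max\{4m,r_0\}$ exceeding the degree in (6), and put $g_j(u)=(-u)^r\psi_j^{(r)}(u)$. Cauchy's estimates at $t=w\mathbf 1$ give
$$\Big|\sum_j\omega_j^\kappa\, g_j(b_jw/\tau)-\sum_j\tilde\omega_j^\kappa\,\tilde g_j(\tilde b_jw/\tau)\Big|\le C\varepsilon q\qquad(|\kappa|=r,\ \ w_0\le w\le1).$$
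By Lemma A.1(ii) and (5), each $g_j(b_jw/\tau)$ and $\tilde g_j(\tilde b_jw/\tau)$ is of exact order $q$. Divide by $q$ and apply Lemma A.2 in both directions. We find that $k=\tilde k$ and that, after a relabelling independent of $w$,
$$\|\omega_j-\tilde\omega_j\|\le C\varepsilon,\qquad|g_j(\lambda_jv/\tau)-\tilde g_j(v/\tau)|\le C\varepsilon q\quad(v\in J). \tag{7}$$
Here $\lambda_j=b_j/\tilde b_j$, and $J=[v_1,v_2]=[Bw_0,B^{-1}]$.

In view of (2), the first assertion of the proposition follows once we show that
$$|\lambda_j-\lambda_1|\le C\varepsilon\qquad\text{for all }j. \tag{8}$$

**Step 3: Proof of (8) for $\rho=\infty$.** Here all $g_j$ equal one function $g$, and all $\tilde g_j$ coincide. So (7) gives $|g(\lambda_jv/\tau)-g(\lambda_1v/\tau)|\le C\varepsilon q$ on $J$. Integrating against $dv/v$ yields
$$\Big|\int_{\lambda_1}^{\lambda_j}\big\{g(\lambda v_2/\tau)-g(\lambda v_1/\tau)\big\}\frac{d\lambda}{\lambda}\Big|\le C\varepsilon q.$$
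We have $g(u)\asymp u^\alpha$, with constants that do not depend on $w_0$. So for $w_0$ small enough, the term in braces is at least $cq$. This proves (8).

**Step 4: Proof of (8) for $\rho<\infty$.** On $J$, the function $\tilde\psi_j(v/\tau)-\psi_j(\lambda_jv/\tau)$ is $O(\tau^{-\theta/2})$. By (7), its $r$-th derivative is $O(\varepsilon q)$. By Taylor's theorem, it is a small polynomial plus $O(\varepsilon q)$. Exponentiating gives
$$\tilde\phi_j(v/\tau)=(1+Q_j(v))\,\phi_j(\lambda_jv/\tau)+O(\varepsilon q)$$
with $Q_j$ small. Use Lemma A.3(ii) to replace $\phi_j$ and $\tilde\phi_j$ by the transforms of the reference laws:
$$\tilde\phi(v/\tau)=(1+Q_j(v))\,\phi(\lambda_jv/\tau)+\Pi_j(v)+O(\varepsilon q)\qquad(v\in J), \tag{9}$$
where $\Pi_j$ is small and $\Pi_j(0)=0$.

The left side of (9) does not depend on $j$. Subtract the equations for $j$ and $1$, divide by $1+Q_j$, and truncate. This gives polynomials $Q$ and $\Pi$, with $\Pi(0)=0$, such that
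$$\phi(\lambda_jv/\tau)-\phi(\lambda_1v/\tau)-Q(v)\phi(\lambda_1v/\tau)+\Pi(v)=O(\varepsilon q). \tag{10}$$

By Lemma A.3(i) with $N=r_0-1$, we may write
$$\phi(v/\tau)=1+\Pi_F(v)+q\,\sigma(v),$$
where $\Pi_F(0)=0$, $\deg\Pi_F<r_0$ and $|\sigma(v)|\le C(1+|v|)^{r_0}$. For $i\ge r_0$ we have $(-v)^i\sigma^{(i)}(v)=q^{-1}\mu_i(v/\tau)$, with $\mu_i$ computed under $F$. By Lemma A.1(ii), $\sigma$ therefore satisfies the hypotheses of Lemma A.4.

Substitute this expansion in (10) and divide by $q$. We obtain
$$\sigma(\lambda_jv)-\sigma(\lambda_1v)-(Q(v)-Q(0))\,\sigma(\lambda_1v)+q^{-1}\Pi^\sharp(v)=O(\varepsilon+|Q(0)|),$$
where $\Pi^\sharp$ is a polynomial with $\Pi^\sharp(0)=-Q(0)$. Lemma A.4 gives
$$|\lambda_j-\lambda_1|+q^{-1}|Q(0)|\le C(\varepsilon+|Q(0)|).$$
For $\tau_0$ large, the last term is absorbed by the left side, and (8) follows.

**Step 5: The tail index.** Suppose that both reference laws are Pareto. For integers $l\ge\alpha_+(1+\rho)+1$,
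$$\phi^{(l)}(u)=(-1)^l\alpha\int_1^\infty x^{l-\alpha-1}e^{-ux}\,dx=(-1)^l\alpha\Gamma(l-\alpha)\,u^{\alpha-l}+O(1).$$
Hence, on $J$,
$$\partial_v^l\,\phi(\lambda_1 v/\tau)=(-1)^l\alpha\Gamma(l-\alpha)\,\lambda_1^\alpha\, q\,v^{\alpha-l}+O(\varepsilon q), \tag{11}$$
and similarly for $\tilde\phi(v/\tau)$.

Let $N$ bound the degrees of $Q_1$ and $\Pi_1$. Fix an integer $i\ge N+\alpha_+(1+\rho)+1$, and put
$$\mathcal L=\partial_v^{N+1}\,v^{i-\alpha}\,\partial_v^i.$$
For $h\le N$, Leibniz's rule and (11) show that the main term of $\partial_v^i[v^h\phi(\lambda_1v/\tau)]$ is a multiple of $v^{\alpha+h-i}$. The remaining part of $\mathcal L$ annihilates it. Since (11) also controls the higher derivatives,
$$\mathcal L\big[(1+Q_1(v))\phi(\lambda_1v/\tau)+\Pi_1(v)\big]=O(\varepsilon q).$$
On the other hand, with $\beta=\tilde\alpha-\alpha$,
$$\mathcal L\big[\tilde\phi(v/\tau)\big]=(-1)^i\tilde\alpha\Gamma(i-\tilde\alpha)\,\tilde q\;\beta(\beta-1)\cdots(\beta-N)\,v^{\beta-N-1}+O(\varepsilon q).$$
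Fix a non-zero smooth bump $\zeta\ge0$ supported in the interior of $J$. Integrate (9), with $j=1$, against $\mathcal L^*\zeta$, where $\mathcal L^*$ is the formal adjoint. By (5), $\tilde q\asymp q$ and $|\beta|\le1/2$. We conclude that $|\beta|\le C\varepsilon$. ∎

**Proof of Proposition 3.6.** By convexity, $\mathbb E[\mathbb W_1(\mathbb P_n^\tau,K_P)\mid n_\tau]\ge\mathbb W_1(\mu_P^\tau,K_P)$ whenever $n_\tau\ge1$. Let $X=Z_1e_1+2Z_2e_2$, so that $K_P(\{e_1\})=1/(1+2^\alpha)$.

Choose a smooth function $\zeta:(0,\infty)\to[1,2]$ that equals $1$ outside $(3/4,5/4)$, has $\zeta(1)>1$, and makes $x^{-\alpha}\zeta(x)$ decreasing. For $\tau\ge2$, give both factors the tail $x^{-\alpha}\zeta(x/\tau)$ on $x\ge1$. The resulting law $P_\tau$ belongs to $M(\alpha,\infty)$.

For each $\delta>0$, both factors exceed $\delta\tau$ with probability $O(\tau^{-2\alpha})$. Hence, as $\tau\to\infty$, $\mu_{P_\tau}^\tau$ converges to the law on $\{e_1,e_2\}$ that gives $e_1$ the mass $\zeta(1)/(\zeta(1)+2^\alpha)$. This limit differs from $K_{P_\tau}$, which proves the claim for all $\tau$ above some $\tau_1\ge2$.

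For $\tau\le\tau_1$, take Pareto factors. The event $\{\tau_1<Z_1,Z_2\le2\tau_1\}$ has a fixed positive probability. It produces exceedances whose directions are bounded away from $e_1$ and $e_2$, which proves the claim in this range. ∎

### A.4 Proof of Results in Section 3.3

**Proof of Theorem 3.7.** The construction follows the method of [15], and part (ii) follows the idea of [7].

**Step 1: The hypotheses.** Let $P_0$ be the law of $Y_1e_1+Y_2e_2$, where $Y_1,Y_2$ are i.i.d. with tail $\min\{1,x^{-\alpha}\}$. Then $P_0\in M_0(\alpha,\rho)$ for every finite $\rho$. For $q\le1/2$, $\tau=q^{-1/\alpha}$ and small $\varepsilon>0$, let $P_{q,\varepsilon}$ have density
$$f_{q,\varepsilon}=1+\varepsilon\,\frac{1\{Y_1>\tau\}-q}{1-q}$$
with respect to $P_0$.

Under $P_{q,\varepsilon}$, the coordinates remain independent. The tail of $Y_1$ equals $(1+\varepsilon)x^{-\alpha}$ for $x\ge\tau$. For $1\le x\le\tau$, it lies between $x^{-\alpha}$ and $(1+\varepsilon)x^{-\alpha}$. Put $b_1=(1+\varepsilon)^{1/\alpha}$ and $Z_1=Y_1/b_1$. Then
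$$|\Pr(Z_1>x)-x^{-\alpha}|\le\varepsilon x^{-\alpha}\,1\{x\le\tau\}\qquad(x\ge1).$$
So $P_{q,\varepsilon}\in M_0(\alpha,\rho)$ whenever $\varepsilon\le q^\rho$ and $\varepsilon$ is small.

The spectral measure of $P_{q,\varepsilon}$ gives $e_1$ the mass $(1+\varepsilon)/(2+\varepsilon)$. Its $\mathbb W_p^p$-distance from $K_{P_0}$ is therefore at least $2^p\varepsilon/6$. By the triangle inequality, no measure has loss below $\varepsilon/6$ under both hypotheses. Finally, a direct computation gives
$$\int f_{q,\varepsilon}\,f_{q',\varepsilon'}\,dP_0\le1+2\varepsilon\varepsilon'\min\{q,q'\}. \tag{12}$$

**Step 2: Proof of (i).** For finite $\rho$, take $q=n^{-1/(1+2\rho)}$ and $\varepsilon=n^{-s}/4\le q^\rho$. By (12), the $\chi^2$-divergence between the two samples is at most $e^{1/8}-1<1/4$. Their total variation distance is thus at most $1/4$. Hence, under one of the two hypotheses, the loss is at least $\varepsilon/6$ with probability at least $3/8$.

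For $\rho=\infty$, take i.i.d. Fréchet factors with $F(x)=\exp(-x^{-\alpha})$. Compare the loadings $(e_1,e_2)$ and $((1+\varepsilon)^{1/\alpha}e_1,e_2)$, where $\varepsilon=n^{-1/2}/4$. Both laws belong to $M(\alpha,\infty)$. The variable $X_1^{-\alpha}$ is exponential with rate $1$ or $1+\varepsilon$, so the $\chi^2$-divergence per observation is at most $\varepsilon^2$. The same argument applies.

**Step 3: Proof of (ii).** Choose $\rho_1,\dots,\rho_N\in[\rho_-,\rho_+]$ so that the numbers $q_i=(L_n/n)^{1/(1+2\rho_i)}$ form a geometric progression with ratio $\log n$. This is possible with $N\ge c\log n/L_n$. Put
$$\varepsilon_i=\tfrac12q_i^{\rho_i}=\tfrac12(L_n/n)^{s(\rho_i)},\qquad P_i=P_{q_i,\varepsilon_i}\in M_0(\alpha,\rho_i).$$
Since $n\varepsilon_i^2q_i=L_n/4$, inequality (12) gives
$$\chi^2\Big(\frac1N\sum_iP_i^{\otimes n},\,P_0^{\otimes n}\Big)\le\frac{\sqrt{\log n}}N+\exp\Big(\frac{L_n}{2\sqrt{\log n}}\Big)-1\longrightarrow0. \tag{13}$$

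Suppose that some estimator makes every probability in (ii) smaller than $1/3$. Then the event
$$\mathcal E=\big\{\mathbb W_p^p(\hat K,K_{P_0})<\tfrac1{12}(L_n/n)^{s(\rho_+)}\big\}$$
has probability above $2/3$ under $P_0$. On $\mathcal E$, the loss relative to $K_{P_0}$ is below $\varepsilon_i/6$ for every $i$. By Step 1, the loss relative to $K_{P_i}$ is then at least $\varepsilon_i/6=\frac1{12}(L_n/n)^{s(\rho_i)}$. So $\mathcal E$ has probability below $1/3$ under every $P_i$. For large $n$, this contradicts (13). ∎
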